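\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\CN}{\mathcal N}
\newcommand{\CA}{\mathcal A}
\newcommand{\CP}{\mathcal P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\bf Non-separable singularities of $p$-harmonic functions in a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract} For every $p\neq2$ and every $N\ge3$ we construct a cone in $\R^N$ with smooth opening, and $p$-harmonic functions in it which vanish on the boundary, have finite order at the vertex, and admit no separable blow-up. In these cones the higher eigenvalues of the spherical $p$-harmonic problem predicted by the min-max principle do not exist.}

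\medskip
\noindent{\footnotesize{\it 2020 Mathematics Subject Classification}. 35J92, 35B40, 35P30.\\
{\it Key words}. $p$-harmonic functions, conical singularities, separable solutions, tunnelling.}

\section{Introduction}

Let $S$ be a smooth domain of $S^{N-1}$ and $C_S=\{(r,\sigma):r>0,\ \sigma\in S\}$ the cone which it generates. A harmonic function in $C_S$ vanishing on $\partial C_S\setminus\{0\}$ can be expanded along the Dirichlet eigenfunctions of $S$. If it is not zero and is bounded near the vertex by a power of $r$, one term of the expansion dominates:
\begin{equation}\label{asy}
u(r,\sigma)=r^{-\beta}\left(\omega(\sigma)+o(1)\right)\qquad\mbox{as }r\to0 .
\end{equation}
So the separable solutions describe all the singularities of finite order. The $p$-Laplace equation
\begin{equation}\label{pL}
\dv\left(|\nabla u|^{p-2}\nabla u\right)=0,\qquad 1<p<\infty,
\end{equation}
also has separable solutions $r^{-\beta}\omega(\sigma)$, called singular if $\beta>0$ and regular if $\beta<0$. They are given by the spherical $p$-harmonic eigenvalue problem
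\begin{equation}\label{sph}
-\dv'\left((\beta^2\omega^2+|\nabla'\omega|^2)^{\frac p2-1}\nabla'\omega\right)
=\beta\left(\beta(p-1)+p-N\right)(\beta^2\omega^2+|\nabla'\omega|^2)^{\frac p2-1}\omega
\end{equation}
in $S$, with $\omega=0$ on $\partial S$. The main reason for studying (\ref{sph}) is the expectation that (\ref{asy}) persists for $p\ne2$.

Two bodies of results support this expectation. In the plane, (\ref{sph}) was solved by Krol \cite{Kr} and by Kichenassamy and V\'eron \cite{KV}, and it has solutions with any number of nodal arcs. By the hodograph method, Aronsson \cite{Ar}, Manfredi \cite{Ma} and Janfalk \cite{Ja} showed that planar $p$-harmonic functions are asymptotically separable at critical points and at poles. In higher dimension, Tolksdorf \cite{To} proved that (\ref{sph}) has a positive solution for exactly one $\beta=\tilde\beta_S<0$, and that this solution governs the positive $p$-harmonic functions which vanish at the vertex. The singular exponent $\beta_S>0$ was obtained by V\'eron \cite{Ve}. Porretta and V\'eron \cite{PV} derived both results from an ergodic problem on a manifold. Non-smooth openings are treated in \cite{GkV}, and the asymptotics of positive solutions in \cite{FP}.

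For $N\geq 3$ much less is known about solutions which change sign. Borghol and V\'eron \cite{BoV} asked, for an $N$-Laplace equation at a smooth boundary point, whether a solution which is less singular than the first sign-changing separable one must have constant sign. Zhang \cite{Zh} isolated the term which obstructs the use of Almgren's frequency in dimension $N\ge3$. For $p>2$ close to $2$, Oh \cite{Oh} proved convergence to a separable function at interior critical points of the lowest possible order.

We show that (\ref{asy}) fails in Tolksdorf's setting for all $p\neq2$ and all $N\ge3$. We write $M(r)=\max_{\sigma\in\bar S}|u(r,\sigma)|$.

\medskip
\noindent{\bf Theorem A}. {\it Let $N\ge3$ and $1<p<\infty$, $p\neq2$. There exist a smooth domain $S\subset S^{N-1}$, numbers $0<\gamma'<\gamma$, and two functions $u\in C^1(\overline{C_S}\setminus\{0\})$, $p$-harmonic in $C_S$ and vanishing on $\partial C_S\setminus\{0\}$, which satisfy respectively
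$$
C^{-1}r^{\gamma}\le M(r)\le Cr^{\gamma'}\qquad\mbox{and}\qquad C^{-1}r^{-\gamma'}\le M(r)\le Cr^{-\gamma}\qquad\mbox{for }r\le1,
$$
and have the following properties. The family $\{u(r\,\cdot)/M(r)\}_{r>0}$ is relatively compact in $C^1_{loc}(\overline{C_S}\setminus\{0\})$, and none of its limit points is separable. The angular part $u(r,\sigma)/M(r)$ has no limit as $r\to0$.}

\medskip
The cause is that the separable solutions which should describe these functions are missing.

\medskip
\noindent{\bf Theorem B}. {\it For any integer $n$, the domain $S$ and the number $\gamma$ of Theorem A can be chosen so that:

(i) $S$ contains $n$ disjoint smooth domains $S_i$ with $\beta_{S_i}<\gamma$ and $|\tilde\beta_{S_i}|<\gamma$;

(ii) every solution of (\ref{sph}) in $S$ with $|\beta|\le\gamma$ which vanishes on $\partial S$ has constant sign. It is therefore a multiple of one of the two positive solutions.}

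\medskip
When $p=2$, (i) and the min-max principle yield at least $n$ independent solutions with $0<\beta<\gamma$, and as many with $-\gamma<\beta<0$. When $p\ne2$, there may be only one of each kind. Moreover, the singular function of Theorem A changes sign on every sphere and is less singular than every sign-changing separable solution. Thus the analogue in a cone of the question of Borghol and V\'eron has a negative answer. The domains $S$ are rings, and no claim is made here about the half-space or about interior points.

Let us describe the proof. A narrow cone is close to a cylinder $\R\times\Omega$. We take for $\Omega$ a ring formed by an odd number of equal balls joined by long necks. A separable solution decays along a neck at some rate $\kappa$, and a relative perturbation of this decaying tail is damped at some rate $k$ on its way back to the ball. For $p=2$ one has $k=2\kappa$. For $p\neq2$ we prove that $k/\kappa$ depends on the width of the neck. By shaping the necks asymmetrically we can then make each ball much more sensitive to its successor than to its predecessor. All the balls must have the same exponent, and this forces the signs of consecutive balls to be always equal or always opposite. The second case is excluded by parity. On the other hand, sign-changing solutions of the full equation persist at all scales with almost the same rate of decay.

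The logarithmic change of unknown and the use of powers of a solution as barriers come from \cite{PV}. The Liouville arguments are of the kind used in \cite{To}, \cite{FP} and \cite{ASS}. The comparison of wells on an exponential scale is modelled on the linear theories of tunnelling \cite{HS} and metastability \cite{FW}. The regularity results which we use, labelled (A1)--(A4), are stated in the Appendix.

\section{Separable solutions in a tube}

Let $\Omega$ be a domain of $\R^d$, and let $\rho$ denote the distance to $\partial\Omega$. By a {\it solution} in $I\times\Omega$, where $I$ is an interval, we mean a $p$-harmonic function of $(t,X)\in I\times\Omega$ which vanishes continuously on $I\times\partial\Omega$. We call $\omega$ a {\it profile} of $\Omega$ with exponent $\beta>0$ if $e^{\beta t}\omega(X)$ is a solution in $\R\times\Omega$. The equation is
\begin{equation}\label{prof}
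-\dv\left((\beta^2\omega^2+|\nabla\omega|^2)^{\frac p2-1}\nabla\omega\right)=(p-1)\beta^2(\beta^2\omega^2+|\nabla\omega|^2)^{\frac p2-1}\omega .
\end{equation}
Let $\Omega$ be smooth and bounded. It is proved in \cite{PV} that for each $\beta>0$ there is a unique $\lambda_\beta>0$ such that (\ref{prof}), with $\beta\lambda_\beta$ in place of $(p-1)\beta^2$, has a positive solution vanishing on $\partial\Omega$. This solution is unique up to a factor, and $\lambda_\beta$ is continuous, decreasing, and tends to $\infty$ as $\beta\to0$. Hence $\Omega$ has a positive profile for exactly one exponent, and it is unique up to a factor.

A profile is smooth where it is positive, and there $z=\ln\omega$ satisfies
$$
\CN_\beta[z]:=\Delta z+(p-2)\frac{D^2z\nabla z\cdot\nabla z}{\beta^2+|\nabla z|^2}+(p-1)(\beta^2+|\nabla z|^2)=0 .
$$
For $\theta>0$ and any $z\in C^2$,
\begin{equation}\label{pow}
\CN_{\theta\beta}[\theta z]=\theta\,\CN_\beta[z]+(p-1)\theta(\theta-1)(\beta^2+|\nabla z|^2).
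\end{equation}
A smooth $\Psi>0$ is a {\it strict supersolution} if $\CN_\beta[\ln\Psi]<0$. In that case $\omega/\Psi$ has no positive interior maximum, for any profile $\omega$ with exponent $\beta$. Likewise, if $\CN_\beta[\ln\Psi]>0$ and $\omega>0$, then $\Psi/\omega$ has no interior maximum.

From now on $d=N-1\ge2$. We write $X=(x,y)\in\R\times\R^{d-1}$ and $T_\ell=\{|y|<\ell\}$. Let $\phi$ be the positive profile of the unit ball of $\R^{d-1}$ with $\phi(0)=1$, let $b$ be its exponent, and set $\phi_\ell(y)=\phi(y/\ell)$. A rotation in the $(t,x)$-plane shows that, for $\beta<b/\ell$, the functions
$$
e^{\pm\kappa x}\phi_\ell(y),\qquad \kappa=\sqrt{b^2/\ell^2-\beta^2},
$$
are profiles of $T_\ell$ with exponent $\beta$.

\begin{lemma}\label{decay}
Let $\ell_1<\ell_*$ and let $\beta$ belong to a compact subset of $(0,b/\ell_*)$. There exist $C,\nu>0$ with the following property. Let $\CO\subset T_{\ell_1}\cap\{x_1<x<x_2\}$ be open, let $\omega\in C(\bar\CO)$ solve (\ref{prof}), and let $m_1,m_2\ge0$. If $\omega\le m_j$ where $x=x_j$, and $\omega\le0$ on the rest of $\partial\CO$, then
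$$
\omega\le C\left(m_1e^{-\nu(x-x_1)}+m_2e^{-\nu(x_2-x)}\right)\quad\mbox{in }\CO .
$$
\end{lemma}

\begin{proof}
Let $\theta=\beta\ell_*/b<1$. By (\ref{pow}), $\CN_\beta[\theta\ln\phi_{\ell_*}]\le-c<0$ on $\overline{T_{\ell_1}}$. For $c_1,c_2>0$, the first two derivatives of $\ln(c_1e^{-\nu x}+c_2e^{\nu x})$ are $O(\nu)$. So $(c_1e^{-\nu x}+c_2e^{\nu x})\phi_{\ell_*}^\theta$ is a strict supersolution if $\nu$ is small, and the estimate follows.
\end{proof}

\begin{lemma}\label{tube}
Let $\omega$ be a positive profile of $T_\ell$ with exponent $\beta<b/\ell$. Then $|\partial_x\ln\omega|\le\kappa$. If in addition $\omega(x',0)\le C\omega(x,0)$ for all $x'>x$, then $\omega$ is a multiple of $e^{-\kappa x}\phi_\ell$.
\end{lemma}

\begin{proof}
By (A2), $\partial_x\omega/\omega$ is bounded and smooth on $\overline{T_\ell}$. Let $q$ be its supremum. A sequence of normalized translates of $\omega$ converges to a positive profile $\tilde\omega$ for which this supremum is attained in $\overline{T_\ell}$. The function $q\tilde\omega-\partial_x\tilde\omega\ge0$ solves the linearized equation and vanishes on the boundary. It has an interior zero, or a boundary point with zero normal derivative, so it vanishes identically. Thus $\tilde\omega=e^{qx}\chi(y)$, where $\chi$ is a positive profile of the ball of radius $\ell$ with exponent $\sqrt{\beta^2+q^2}$. This gives $q=\pm\kappa$, and the same holds for the infimum. The additional assumption excludes $q=\kappa$, and then $\partial_x\ln\omega\equiv-\kappa$.
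\end{proof}

Let $W$ be a positive profile with exponent $\beta$ and $U=e^{\beta t}W$. The linearization of (\ref{pL}) at $U$ is
$$
L\psi=|\nabla U|^{2-p}\dv\left(|\nabla U|^{p-2}A\nabla\psi\right),\qquad A=I+(p-2)\frac{\nabla U\otimes\nabla U}{|\nabla U|^2},
$$
where derivatives are taken in $(t,X)$. For functions of $X$ we set
$$
\CP_W\psi=e^{-\beta t}L(e^{\beta t}\psi),\qquad \CA_WH=W^{-1}\CP_W(WH).
$$
By (A2), $\CP_W$ is uniformly elliptic, with coefficients which are smooth up to the boundary, and $\CP_WW=0$. The operator $\CA_W$ is the linearization of $\CN_\beta$ at $\ln W$, and it has no term of order zero.

For $W=e^{-\kappa x}\phi_\ell$ and $k\in\R$, consider in $\{|y|<\ell\}$ the operator
$$
\CP^k\chi=e^{(\kappa-k)x}\CP_W\left(e^{(k-\kappa)x}\chi(y)\right).
$$
Let $\Gamma(k)$ be its principal Dirichlet eigenvalue, so that $\CP^k\chi=\Gamma(k)\chi$ for some $\chi>0$. Define $\alpha\in(0,\pi/2)$ by $\sin\alpha=\beta\ell/b$. The assumption $p\neq2$ enters only through the next result.

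\begin{proposition}\label{disp}
(i) The function $\Gamma$ is convex and has exactly two zeros, $0$ and $\Theta(\alpha)\kappa$, both simple. The function $\Theta$ is smooth and positive, and depends only on $p$ and $d$.

(ii) If $p\neq2$, then $\Theta$ is not constant on $(0,\pi/4)$.

(iii) If $\psi>0$ solves $\CP_W\psi=\lambda\psi$ in $T_\ell$ and vanishes on $\partial T_\ell$, then the supremum and the infimum of $\partial_x\ln(\psi/W)$ are roots of $\Gamma(k)=\lambda$.
\end{proposition}

\begin{proof}
By scaling we may take $\ell=1$.

{\it Step 1: Rotation of the variables.} Let $\xi=t\sin\alpha-x\cos\alpha$ and $\xi'=t\cos\alpha+x\sin\alpha$. Then $U=e^{b\xi}\phi$ and $|\nabla U|=e^{b\xi}w$, where $w=(b^2\phi^2+|\nabla\phi|^2)^{1/2}$. The operator $L$ is the sum of $\partial^2_{\xi'}$ and of an operator in $(\xi,y)$ which does not depend on $\alpha$. Put $j_0=(p-2)b/2$ and
$$
L_j\chi=e^{-(j-j_0)\xi}L\left(e^{(j-j_0)\xi}\chi(y)\right),
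$$
and let $\Gamma_0(j)$ be the principal Dirichlet eigenvalue of $L_j$. Since $x=-\xi\cos\alpha+\xi'\sin\alpha$,
\begin{equation}\label{Gam}
\Gamma(k)=\Gamma_0\left(\frac{pb}2-k\cos\alpha\right)+k^2\sin^2\alpha .
\end{equation}
The function $\Gamma_0$ is smooth, because the eigenvalue is simple. It is convex, because $L\psi_i=\lambda_i\psi_i$ with $\psi_i>0$ implies $L\sqrt{\psi_1\psi_2}\le\frac12(\lambda_1+\lambda_2)\sqrt{\psi_1\psi_2}$. Since $LU=0$, we have $\Gamma_0(pb/2)=0$. If $\chi$ and $\chi'$ vanish on the boundary,
$$
\int w^{p-2}\chi'L_j\chi\,dy=-\int w^{p-2}A\left((j-j_0)\chi,\nabla\chi\right)\cdot\left((-j-j_0)\chi',\nabla\chi'\right)dy .
$$
Hence $L_{-j}$ is the adjoint of $L_j$ in $L^2(w^{p-2}dy)$, and $\Gamma_0$ is even.

{\it Step 2: The value of $\Gamma_0(0)$.} The operator $L_0$ is self-adjoint. We apply the identity
$$
L(UH)=U^{-1}|\nabla U|^{2-p}\dv\left(U^2|\nabla U|^{p-2}A\nabla H\right)
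$$
to $H=e^{-pb\xi/2}v(y)$, and obtain
\begin{equation}\label{ray}
-\Gamma_0(0)=\min_v\frac{\int\phi^2w^{p-2}AZ\cdot Z\,dy}{\int\phi^2w^{p-2}v^2\,dy},\qquad Z=\left(-\frac{pb}2v,\nabla v\right).
\end{equation}
The minimum is taken over nonzero functions which are smooth on the closed ball. It is attained at the quotient of the principal eigenfunction by $\phi$, so $\Gamma_0(0)<0$.

The $\xi$-component of $\nabla U$ is positive. Therefore, when $v$ is constant, $AZ\cdot Z-|Z|^2$ has the strict sign of $p-2$. If $p<2$, the choice $v=1$ gives $-\Gamma_0(0)<p^2b^2/4$. If $p>2$, then $AZ\cdot Z\ge|Z|^2\ge p^2b^2v^2/4$, and these cannot both be identities. Thus
\begin{equation}\label{ne}
\Gamma_0(0)+\frac{p^2b^2}4\neq0\qquad\mbox{if }p\neq2 .
\end{equation}

{\it Step 3: Conclusion.} By convexity $\Gamma_0'(pb/2)>0$. So for $\alpha\in[0,\pi/2)$ the right-hand side of (\ref{Gam}) is convex in $k$, vanishes with negative slope at $k=0$, and tends to $+\infty$ as $k\to\infty$. It has one positive zero, which is simple and which we write $\Theta(\alpha)b\cos\alpha$. This proves (i). Since $\Gamma_0$ is even, $\Theta(0)=p$. If $\Theta(\pi/4)$ were equal to $p$, then (\ref{Gam}) with $k=pb/\sqrt2$ would contradict (\ref{ne}). This proves (ii).

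For (iii) we argue as in Lemma \ref{tube}, using the linear boundary Harnack inequality. If $k$ is the supremum or the infimum, a limit of normalized translates of $\psi$ has the form $e^{(k-\kappa)x}\chi(y)$ with $\chi>0$. Hence $\Gamma(k)=\lambda$.
\end{proof}

\section{The cylindrical case}

Let $W_0$ be a positive profile of the unit ball $B\subset\R^d$ and $\beta_0$ its exponent. We fix
$$
\ell_1=\frac{3b}{4\beta_0},\qquad \ell_*=\frac{4b}{5\beta_0}.
$$

\begin{lemma}\label{liou}
There exists $\eta\in(0,\beta_0/20)$ such that every solution in $\R\times B$ satisfying $|u|\le C(1+e^{(\beta_0+\eta)t})$ is a multiple of $U_0=e^{\beta_0t}W_0$.
\end{lemma}

\begin{proof}
Let $q^+(t)$ and $q^-(t)$ be the supremum and the infimum of $u/U_0$ on $\{t\}\times B$, and $q=\max(|q^+|,|q^-|)$. By (A1), $q(t)\le Ce^{\eta t}$ for $t\ge0$. By comparison in half-cylinders, $q^+$, $-q^-$ and $q$ are nondecreasing.

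There is $\vartheta<1$, independent of $u$, such that $q(t-1)\le\vartheta q(t)$ whenever $u(t-1,\cdot)$ has a zero in $B$. Otherwise a sequence of normalized counterexamples would converge in $C^1$ to a solution in $\{t<0\}$ which is bounded above by $U_0$ and whose quotient by $U_0$ has supremum $1$ at $t=-1$. By (A3) this limit is $U_0$, which is incompatible with the zeros. We take $\eta<|\ln\vartheta|$. If $u(t,\cdot)$ has a zero for all large $t$, then $q(t)\le\vartheta^jq(t+j)\to0$, and $u=0$.

In the remaining case $u$ has a strict sign everywhere, say $u>0$. By (A2), $q^+(t)\le Cq^-(t)\le Cq^-(0)$ for $t\ge0$, so $q^\pm$ have finite limits at $+\infty$. Take a limit point of $e^{-\beta_0T}u(\cdot+T,\cdot)$ as $T\to\infty$. Its quotient by $U_0$ has supremum $q^+(\infty)$ and infimum $q^-(\infty)$ on every section. By (A3) these numbers are equal, and by monotonicity $u/U_0$ is constant.
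\end{proof}

Fix an odd integer $n\ge3$; indices $i$ are taken modulo $n$. For small $h>0$, an {\it $h$-ring} is a smooth domain of $\R^d$ built as follows. Unit balls $B_i$ are centered at the vertices $c_i$ of a large regular $n$-gon, called the {\it axis}. The balls $B_i$ and $B_{i+1}$ are joined by the {\it neck} $i$, which is a set $\{|y|<\ell(x)\}$ around the side $[c_i,c_{i+1}]$. Here $0<\ell\le\ell_1$, $|\ell'|\le1$, and $\ell=h$ within a fixed large distance of the balls. The corners at the $2n$ junctions are filled in smoothly at the scale $h$, in a way which depends only on $h$. The ring is invariant under the rotation which sends each $c_i$ to $c_{i+1}$.

We denote by $D_h$ the unbounded domain made of one ball and its two necks, continued as half-infinite tubes of radius $h$. All these domains satisfy (A4) with constants independent of $h$. In particular the exponents of their nontrivial bounded profiles are at least some $c_0>0$.

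\begin{lemma}\label{cell}
If $h$ is small, there is exactly one $\beta_h\in(0,\beta_0+\eta]$ for which $D_h$ has a nontrivial bounded profile, and every such profile has constant sign. Moreover $\beta_h\to\beta_0$ as $h\to0$.
\end{lemma}

\begin{proof}
Close the two tubes by smooth caps at distance $j$. The resulting domain contains $B$, so its positive profile $W$ has an exponent $\beta\le\beta_0$. Otherwise $W_0/W^{\beta_0/\beta}$ would have a positive interior maximum in $B$, against (\ref{pow}). By Lemma \ref{decay} the maximum of $W$ is attained at a bounded distance from $B$. Letting $j\to\infty$ gives a bounded positive profile of $D_h$.

Next consider profiles $\omega$ of $D_h$ with $\sup|\omega|=1$ and $\beta\le\beta_0+\eta$, and let $h\to0$. By (A4) and Lemma \ref{decay}, $\omega\to0$ uniformly outside $B$. By Lemma \ref{liou}, $\beta\to\beta_0$ and, along a subsequence, $\omega$ converges to a nonzero multiple of $W_0$, say a positive one. The convergence is in $C^1$ up to the boundary away from the two junctions. So for small $h$ the set $\{\omega<0\}$ is contained in the two tubes enlarged by small neighbourhoods of the junctions. Lemma \ref{decay}, applied to $-\omega$ with $m_1=0$ and $x_2\to\infty$, shows that this set is empty.

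Finally, let $W_1,W_2$ be bounded positive profiles with exponents $\beta_1<\beta_2\le\beta_0+\eta$. By Lemmas \ref{decay} and \ref{tube}, $W_j(x,0)=e^{-(\kappa_j+o(1))x}$ along the tubes, where $\kappa_j^2=b^2/h^2-\beta_j^2$. Since $\kappa_2<\kappa_1$, the quotient $W_1/W_2^{\beta_1/\beta_2}$ tends to zero on the boundary and at infinity. It has an interior maximum, which contradicts (\ref{pow}).
\end{proof}

We now choose the necks. Assume $p\ne2$, and fix $h$ as in Lemma \ref{cell} with $\beta_h\ge0.95\beta_0$. For the exponent $\beta_h$, the angles $\alpha<\pi/4$ correspond to radii smaller than $\ell_1$. By Proposition \ref{disp}, there is an open interval $J\subset(0,\ell_1)$ on which $\Theta$ is a strictly monotone function of the radius. Take a smooth function $\ell:[0,1]\to(0,\ell_1)$ which is symmetric about $1/2$, equals $h$ near the endpoints, and is constant with value in $J$ on $[1/4,3/4]$. Then modify it slightly inside $(1/4,1/2)$, in the direction which decreases $\Theta$.

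Let $\kappa(s)$ and $\Theta_s$ be the values of $\kappa$ and $\Theta$ for the exponent $\beta_h$ and the radius $\ell(s)$, and set
$$
f(s)=\int_0^s\Theta_{s'}\,ds',\qquad F=f(1).
$$
The function $f$ is strictly increasing. We have $\Theta_s\le\Theta_{1-s}$ for $s\le1/2$, with strict inequality somewhere. Hence
\begin{equation}\label{asym}
f(s)+f(1-s)\le F\quad\mbox{on }[0,1],\qquad f(1/2)<F/2 .
\end{equation}
For large $\Lambda$, let $\Omega_\Lambda$ be the $h$-ring whose neck $i$ has the radius $\ell(s(x))$, where
$$
\frac{ds}{dx}=\frac{\kappa(s)}\Lambda .
$$
The sections $s=0$ and $s=1$ are placed at distance $2$ from $c_i$ and $c_{i+1}$ respectively. This determines the size of the polygon.

\begin{theorem}\label{ring}
If $\Lambda$ is large, every profile of $\Omega_\Lambda$ with exponent $\beta\le\beta_0+\eta$ has constant sign.
\end{theorem}

\begin{proof}
Suppose that there are sign-changing profiles $\omega$, with exponents $\beta\le\beta_0+\eta$, for a sequence $\Lambda\to\infty$. We pass to subsequences freely. The domains are uniformly smooth, and the positive constants $c,C$ do not depend on $\Lambda$. The {\it well} $K_i$ is the part of $\Omega_\Lambda$ within distance $3$ of $c_i$. We set $m_i=\sup_{K_i}|\omega|$ and normalize by $\max m_i=1$.

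\medskip
\noindent{\it Step 1: The reference profile.} The {\it cell} $i$ consists of $B_i$ and its two necks, closed at their far ends by fixed smooth caps. Let $W=W_i$ be its positive profile with $W(c_i)=1$. Its exponent $\beta_\Lambda\le\beta_0$ does not depend on $i$. By Lemma \ref{decay}, $W$ and $\omega$ are uniformly bounded. We pass to the limit around a well with $m_i=1$ and use Lemma \ref{cell}. This gives $\beta_\Lambda\to\beta_h$ and $\beta\to\beta_h$, so that
$$
\delta:=\beta_\Lambda-\beta\to0 .
$$
Inside the cell $i$ we label the neck $i$ by $+$ and the neck $i-1$ by $-$, and in both we measure $x$ and $s$ from the well. We put
$$
f_+(s)=f(s),\qquad f_-(s)=F-f(1-s).
$$
In either neck $\Lambda\,df_\pm/dx$ is the local value of $k=\Theta\kappa$. By Lemma \ref{decay} and (A2), $W(x',0)\le CW(x,0)$ for $x'>x$. Lemma \ref{tube} then shows that, if $x_0\to\infty$ and $s(x_0)$ has a limit smaller than $1$,
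\begin{equation}\label{loc}
\frac{W(x_0+x,y)}{W(x_0,0)}\to e^{-\kappa x}\phi_\ell(y)
\end{equation}
locally in $C^\infty$ up to the boundary, where $\kappa$ and $\ell$ take their limiting local values. In particular, for $s$ bounded away from $1$,
\begin{equation}\label{W}
W=\rho\,e^{\Lambda(-s+o(1))}.
\end{equation}

\medskip
\noindent{\it Step 2: Construction of super and subsolutions.} Given $a_\pm\in(0,1)$, let $\Sigma_\pm$ be the section $s=a_\pm$ of the neck $\pm$, and let $\CO$ be the part of the cell between $\Sigma_-$ and $\Sigma_+$. It is a subset of $\Omega_\Lambda$. Let $\tau=\pm1$ and $\mu>0$, and assume one of the following:
\begin{align*}
\mbox{(I)}&\qquad \mu<\min\{f_+(a_+),f_-(a_-)\}\quad\mbox{and}\quad\tau\delta\ge e^{-\mu\Lambda},\\
\mbox{(II)}&\qquad f_+(a_+)<\mu<f_-(a_-)\quad\mbox{and}\quad\tau\delta\ge-e^{-\mu\Lambda}.
\end{align*}
We claim that there exist $\theta=1+o(1)$, with $\tau(1-\theta)>0$, and a smooth function $H\ge-1$ on $\bar\CO$, such that
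\begin{equation}\label{bar}
\Psi=\left(We^{\tau H}\right)^\theta\quad\mbox{satisfies}\quad\tau\CN_\beta[\ln\Psi]<0\quad\mbox{in }\CO ,
\end{equation}
and such that:
\begin{itemize}
\item $H$ is bounded within any fixed distance of the well, and $H\ge c\Lambda$ on $\Sigma_-$;
\item in case (I), $H\ge c\Lambda$ on $\Sigma_+$;
\item in case (II), $H$ is bounded in the neck $+$.
\end{itemize}
The same holds with the two necks exchanged.

Fix $\zeta\in(0,1)$ such that $(1-\zeta)f_-(a_-)>\mu$. In case (I) we also require $(1-\zeta)f_+(a_+)>\mu$, and in case (II) we require $f_+(a_+)+2\zeta<\mu$. We need two auxiliary functions.

For each $s$ we have $\Gamma((1-\zeta)k)<0$. So the Dirichlet problem $\CP^{(1-\zeta)k}\chi=-1$ in the cross-section has a solution $\chi(y,s)$ which is positive, comparable to $\rho$, and smooth in $s$. Set
$$
G=e^{(1-\zeta)\Lambda f_\pm(s)}\,\frac{W(x,0)\chi(y,s)}{W(x,y)} .
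$$
By (\ref{loc}), there is a fixed $x_1$ such that $\CA_WG\le-cG$ for $x\ge x_1$ and $\Lambda$ large. In the remaining bounded region we join $G$ to the constant $1$ by a cut-off. Then $G$ is comparable to $e^{(1-\zeta)\Lambda f_\pm}$, and
\begin{equation}\label{G}
|\nabla G|+|D^2G|\le CG,\qquad \CA_WG\le-cG+\frac C\rho\qquad\mbox{in }\CO .
\end{equation}

Next let $\lambda>0$. Since the principal eigenvalue of $\CP_W$ in the cell is zero, there is $\psi>0$ vanishing on the boundary of the cell such that $(\lambda-\CP_W)\psi$ is nonnegative and supported in the part $s>(1+a_+)/2$ of the neck $+$. Let $g=\psi/W$, normalized by $g(c_i)=1$. The linear boundary Harnack inequality and the Schauder estimates give
\begin{equation}\label{g}
|\nabla g|+|D^2g|\le Cg,\qquad \CA_Wg=\lambda g\qquad\mbox{in }\CO .
\end{equation}
Choose $\lambda$ so small that, for all $s$, the roots of $\Gamma=\lambda$ lie in $[-\zeta\kappa/2,\,k+\zeta\kappa/2]$. By (\ref{loc}) and Proposition \ref{disp}(iii), $\partial_x\ln g$ lies in this interval up to an error which tends to zero as $x,\Lambda\to\infty$. In the neck $-$ we also have $g\le C$, by the maximum principle. Therefore
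\begin{equation}\label{g2}
e^{-\zeta\Lambda}\le g\le e^{\Lambda(f_+(a_+)+\zeta)}\qquad\mbox{in }\CO .
\end{equation}

Let $\delta_1=e^{-\mu\Lambda}$ and define
$$
H=\eps_0\ln(1+\eps_1\delta_1G)-\eps_2g ,
$$
where $\eps_0,\eps_1>0$ are small constants to be fixed. In case (I) we take $\eps_2=0$ and $\theta=\beta/\beta_\Lambda$. In case (II) we take
$$
\eps_2=\eps_0e^{-\Lambda(f_+(a_+)+\zeta)},\qquad \tau(1-\theta)=\max\{\delta_1,\tau\delta/\beta_\Lambda\}.
$$
In both cases $\tau(1-\theta)\ge c\delta_1$, and $H$ has the announced size. Let
$$
V=\eps_0\frac{\eps_1\delta_1G}{1+\eps_1\delta_1G}+\eps_2g\le2\eps_0 .
$$
By (\ref{G}), (\ref{g}) and the concavity of the logarithm,
$$
|\nabla H|+|D^2H|\le CV,\qquad \CA_WH\le-cV+C\eps_1\delta_1/\rho .
$$
By (A2), $1+|\nabla\ln W|$ is comparable to $1/\rho$ and $|D^2\ln W|\le C/\rho^2$. The second derivatives in $\xi$ and the first derivative in $\beta$ of the matrix $\xi\otimes\xi/(\beta^2+|\xi|^2)$ are $O((1+|\xi|^2)^{-1})$. Hence, for $z=\ln W+\tau H$, Taylor's formula gives
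$$
\tau\CN_{\beta_\Lambda}[z]\le\CA_WH+CV^2\le-cV+C\eps_1\delta_1/\rho
$$
once $\eps_0$ is small. The same bounds show that changing the exponent from $\theta\beta_\Lambda$ to $\beta$ modifies $\CN[\theta z]$ by at most $C|\beta-\theta\beta_\Lambda|$. With (\ref{pow}) we obtain
$$
\tau\CN_\beta[\theta z]\le-cV+\frac{C\eps_1\delta_1}\rho-\frac{c\delta_1}{\rho^2}+C|\beta-\theta\beta_\Lambda| .
$$
For small $\eps_1$ the sum of the two middle terms is negative. In case (I) the last term is zero. In case (II) it is $O(\delta_1)$, whereas $V\ge\eps_0e^{-\Lambda(f_+(a_+)+2\zeta)}\gg\delta_1$ by (\ref{g2}). This proves (\ref{bar}).

We shall use $\Psi$ through the identity
\begin{equation}\label{ratio}
(\omega/\Psi)^\tau=(\omega/W)^\tau\,W^{|1-\theta|}e^{-\theta H},
\end{equation}
where we require $\omega>0$ near $\CO$ if $\tau=-1$. This function tends to zero on the lateral boundary of $\CO$. By (\ref{bar}), a positive maximum of it can only be attained on $\Sigma_+\cup\Sigma_-$.

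\medskip
\noindent{\it Step 3: Estimates in the necks.} We may assume that the sign of $\delta$ is fixed and that the limits
$$
A_i=\lim\Lambda^{-1}\ln m_i\in[-\infty,0],\qquad \mu_*=-\lim\Lambda^{-1}\ln|\delta|\in[0,\infty]
$$
exist. Let $E_i=\max_j(A_j-|i-j|)$, where $|i-j|$ is the distance on the cycle. These numbers are finite, their maximum is $0$, and $E_i=\max\{A_i,E_{i-1}-1,E_{i+1}-1\}$. Set
$$
s_i=\tfrac12(1+E_i-E_{i+1})\in[0,1],\qquad\mbox{so that}\qquad\sum_is_i=\frac n2 .
$$
We first show that in the neck $i$
\begin{equation}\label{up}
|\omega|\le\rho\,\exp\left(\Lambda\left(\max\{E_i-s,\,E_{i+1}-1+s\}+o(1)\right)\right).
\end{equation}
The two terms in the maximum are equal at $s=s_i$. Let $v$ be smooth on $[0,1]$ with $|v'|<1$, and put
$$
z=\Lambda v(s)+\theta(s)\ln\phi_{\ell(s)}(y),\qquad \theta(s)=\frac{\ell}{b}\sqrt{\beta_h^2+\kappa^2v'^2}<1 .
$$
Freeze $s$ and consider $\bar z=\kappa v'x+\theta\ln\phi_\ell$. The function $\bar z/\theta$ is the logarithm of a profile with exponent $\beta_h/\theta$, so $\CN_{\beta_h}[\bar z]\le-c\rho^{-2}$ by (\ref{pow}). On the frozen section, $\nabla(z-\bar z)=O(\Lambda^{-1}\rho^{-1})$ and $D^2(z-\bar z)=O(\Lambda^{-1}\rho^{-2})$. Thus $e^z$ is a strict supersolution for large $\Lambda$.

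If $v(0)>E_i$ and $v(1)>E_{i+1}$, it follows that $|\omega|\le e^z$. Optimizing in $v$ and using (A1), we get (\ref{up}). If $\omega\ge0$ in $K_i$, no condition on $v(0)$ is needed to bound the negative part of $\omega$, and
\begin{equation}\label{neg}
\omega^-\le e^{\Lambda(E_{i+1}-1+s+o(1))} .
\end{equation}

Lower bounds come from the following {\it propagation property}. Start from a point of the axis where $\omega\ge e^{\Lambda(E+o(1))}$, follow a portion of the axis, and let $\varsigma$ be the variation of $s$ from the starting point. Assume that $\omega^-\le e^{\Lambda(E-\varsigma-c)}$ within any fixed distance of this portion. Then $\omega>0$ within any fixed distance of it, and $\omega\ge e^{\Lambda(E-\varsigma+o(1))}$ on it.

To prove this, fix a large $R$. Let $X^*$ be the first point of the portion within distance $R$ of which $\omega$ has an interior zero, or the last point if there is none. By Lemma \ref{pos}, $\omega>0$ near the starting point. Up to $X^*$, the derivative of $\ln\omega$ along the axis is bounded, by (A2). By Lemma \ref{tube} and compactness, its modulus is at most $\kappa+o(1)$ at points whose distances to the starting point, to $X^*$ and to the wells tend to infinity. So the lower bound holds up to $X^*$. Lemma \ref{pos} now shows that there is no zero within distance $2R$ of $X^*$, and the property follows.

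We say that the well $i$ is {\it good} if $A_i=E_i$ and if, for large $\Lambda$, $\omega$ has no zero within any fixed distance of $K_i$. Let the well $i$ be good. By (\ref{W}), (\ref{up}), (\ref{neg}), the propagation property and (A2),
\begin{equation}\label{tail}
\omega\mbox{ has constant sign}\qquad\mbox{and}\qquad |\omega|/W_i=e^{\Lambda(E_i+o(1))}
\end{equation}
in $K_i$, in the neck $+$ up to any $a_+<s_i$, and in the neck $-$ up to any $a_-<1-s_{i-1}$.

\medskip
\noindent{\it Step 4: The influence of the neighbours.} Define
$$
R_i=f_+(s_i)=f(s_i),\qquad L_i=f_-(1-s_{i-1})=F-f(s_{i-1}).
$$
We prove three facts.

\smallskip
(a) {\it If the well $i$ is good, then $\mu_*\ge\min\{R_i,L_i\}$.}

Otherwise we can find $\mu>\mu_*$, $a_+<s_i$ and $a_-<1-s_{i-1}$ such that (I) holds, with $\tau$ the sign of $\delta$. By (\ref{tail}) we may assume $\omega>0$ near $\CO$. The function (\ref{ratio}) equals $e^{\Lambda(\tau E_i+o(1))}$ at $c_i$, and it is at most $e^{\Lambda(\tau E_i-c)}$ on $\Sigma_\pm$. This is impossible.

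\smallskip
(b) {\it We have $\mu_*\ge f(1/2)$. The well $i$ is good unless $s_{i-1}=1$ and $s_i=0$.}

Suppose first that $s_{i-1}<1$ and $s_i>0$. Then $E_i>E_{i\pm1}-1$, so $A_i=E_i$. By (\ref{up}), $\omega=o(m_i)$ on $\Sigma_\pm$ if $a_\pm$ are small. By Lemma \ref{decay}, $\omega/m_i$ converges to a nontrivial bounded profile of $D_h$. This profile has constant sign by Lemma \ref{cell}, and the well is good by Lemma \ref{pos}. In particular this applies when $E_i=0$, since then $s_{i-1}\le1/2\le s_i$. For such a well, (a) and (\ref{asym}) give $\mu_*\ge f(1/2)$.

We treat the remaining wells in decreasing order of $E_i$. Assume that $s_i=0$ and $s_{i-1}<1$. The case $s_{i-1}=1$, $s_i>0$ is the same, with the necks exchanged. We have $E_{i+1}=E_i+1$ and $s_i\neq1$, so the well $i+1$ is already known to be good, say with $\omega>0$. By (\ref{tail}) for that well, $\omega>0$ on the section $\Sigma_+$ of the cell $i$, whatever $a_+$ is.

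Choose $a_-<1-s_{i-1}$, then $0<\mu<\min\{\mu_*,f_-(a_-)\}$, and then $a_+$ with $f_+(a_+)<\mu$. Condition (II) holds with $\tau=1$. The function $-\omega/\Psi$ is negative on $\Sigma_+$. By (\ref{up}) it is at most $e^{\Lambda(E_i-c)}$ on $\Sigma_-$, and therefore in all of $\CO$. Thus $\omega^-\le Ce^{\Lambda(E_i-c)}$ in the neck $i$ and within any fixed distance of $K_i$. The propagation property, started from $c_{i+1}$, shows that $\omega>0$ there and that $A_i\ge E_{i+1}-1=E_i$. So the well $i$ is good.

\smallskip
(c) {\it If $R_i<L_i$, then the wells $i$ and $i+1$ are good and $\mu_*\le R_i$. Moreover $\delta>0$ if $\omega$ has the same sign in these two wells, and $\delta<0$ otherwise.}

The assumption implies $s_i<1$ and $s_{i-1}<1$, so both wells are good by (b). Say $\omega>0$ in $K_i$. For any $\mu\in(R_i,L_i)$ we can choose $a_+>s_i$ and $a_-<1-s_{i-1}$ with $f_+(a_+)<\mu<f_-(a_-)$. By (\ref{tail}) for the well $i+1$, on $\Sigma_+$ the function $\omega$ has the sign of that well, and
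$$
|\omega|/W_i=e^{\Lambda(E_i+2(a_+-s_i)+o(1))}\quad\mbox{on }\Sigma_+ .
$$
If the signs are opposite we take $\tau=1$. If they are equal, then $\omega>0$ in the whole neck $i$ by Lemma \ref{decay} and the Harnack inequality, and we take $\tau=-1$. Suppose that $\tau\delta\ge-e^{-\mu\Lambda}$, so that (II) holds. In both cases the function (\ref{ratio}) is at most $e^{\Lambda(\tau E_i-c)}$ on $\Sigma_\pm$, and it equals $e^{\Lambda(\tau E_i+o(1))}$ at $c_i$. This is impossible. Hence $\tau\delta<-e^{-\mu\Lambda}$ for large $\Lambda$, which proves (c).

\medskip
\noindent{\it Step 5: The parity argument.} Suppose $s_i<1/2$. Then $R_i<f(1/2)\le\mu_*$, so $R_i\ge L_i$ by (c). With (\ref{asym}) this gives
$$
f(s_{i-1})\ge F-f(s_i)\ge f(1-s_i),
$$
that is, $s_{i-1}+s_i\ge1$. The pairs $\{i-1,i\}$ obtained in this way are disjoint, since $s_{i-1}>1/2>s_i$. Every unpaired index $j$ has $s_j\ge1/2$. Because $\sum s_i=n/2$, every unpaired index has in fact $s_j=1/2$. In particular an index with $s_j>1/2$ is the first member of a pair, so that
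\begin{equation}\label{pred}
s_j\ge1/2\quad\Longrightarrow\quad s_{j-1}\le1/2\quad\Longrightarrow\quad L_j\ge F-f(1/2)>f(1/2).
\end{equation}
Since $n$ is odd, there is an unpaired index $j$. By (\ref{pred}) and (c), $\mu_*\le f(1/2)$. If some $s_i$ were larger than $1/2$, the well $i$ would be good by (b), and (a) with (\ref{pred}) would give $\mu_*>f(1/2)$. Hence $s_i=1/2$ for all $i$.

Now (c) applies to every $i$. If $\delta<0$, the signs of the wells alternate around the ring, which is impossible for odd $n$. So $\delta>0$, and $\omega$ has the same sign in all the wells. By Lemma \ref{decay} it keeps this sign in the necks. This contradiction ends the proof.
\end{proof}

\section{The conical case}

We identify $\R^d$ with a tangent space of $S^{N-1}$. For a ring $\Omega$ and a small $\eps>0$, we set $S=\exp(\eps\Omega)$. In the coordinates $r=e^{\pm\eps t}$, $\sigma=\exp(\eps X)$, the Euclidean metric is $\eps^2r^2(dt^2+g_\eps)$, where $g_\eps$ converges smoothly to the flat metric as $\eps\to0$. Equation (\ref{pL}) in $C_S$ becomes
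\begin{equation}\label{Ee}
\dv\left(|\nabla u|^{p-2}\nabla u\right)\pm(N-p)\eps|\nabla u|^{p-2}u_t=0\qquad\mbox{in }\R\times\Omega,
\end{equation}
with the operators of the metric $dt^2+g_\eps$. This equation is invariant under translations in $t$. Its solutions $e^{\beta t}\omega(X)$ with $\beta>0$ are the separable functions $r^{\pm\beta/\eps}\omega$. So the sign $+$ gives the regular case and the sign $-$ the singular case, and we treat both together. Solutions are understood to vanish on the lateral boundary, and we now write $M(t)=\max_{\bar\Omega}|u(t,\cdot)|$.

For $a\in\R^n\setminus\{0\}$, let $u_a$ be the bounded solution of (\ref{Ee}) in $(-\infty,0)\times\Omega$ with
$$
u_a(0,X)=\sum_ia_iW_0(X-c_i),
$$
where $W_0$ is extended by zero. It is obtained by exhaustion. By (A4) it is unique, it is odd and continuous in $a$, and its function $M$ is nondecreasing.

\begin{proposition}\label{pers}
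There exists $h_0>0$ with the following property. If $\Omega$ is an $h$-ring with $h\le h_0$, and $\eps$ is small enough depending on $\Omega$, then every $u_a$ satisfies
\begin{equation}\label{band}
e^{\beta_0-\eta}M(t-1)<M(t)<e^{\beta_0+\eta}M(t-1)\qquad\forall\,t\le0 .
\end{equation}
\end{proposition}

\begin{proof}
Otherwise there is a sequence of counterexamples with $h\to0$, in which $\eps$ is so small that the coefficients of (\ref{Ee}) converge smoothly to the flat ones. We translate the largest time at which (\ref{band}) fails to $t=0$, and normalize by $M(0)=1$. The data are now given at times $T_j\ge0$, and we may assume $T_j\to T\in[0,\infty]$. We have $M\le1$ for $t\le0$, and $M(t)\le e^{(\beta_0+\eta)(t+1)}$ for $0\le t\le T_j$.

By (A4), the solutions converge locally uniformly in each ball $\bar B_i$ to a solution in $(-\infty,T)\times B_i$. The limit is a multiple of $e^{\beta_0t}W_0(X-c_i)$. This follows from Lemma \ref{liou} if $T=\infty$, and from uniqueness if $T<\infty$.

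By (A4) the solutions tend to zero at the junctions, uniformly for $t$ bounded above. If $T<\infty$, they tend to zero in the necks by the maximum principle, since the data vanish there. If $T=\infty$, let $\beta_1=6\beta_0/5$ and $\theta=\beta_1\ell_*/b<1$. By (\ref{pow}), the function $e^{\beta_1t}\phi_{\ell_*}^\theta$ is a strict supersolution of (\ref{pL}) on $\R\times\overline{T_{\ell_1}}$, and hence of (\ref{Ee}) in the necks. For any fixed $T'$, comparison gives
$$
|u|\le o(1)+CM(T')e^{\beta_1(t-T')}\qquad\mbox{in the necks, for }t\le T' .
$$
Since $\beta_1>\beta_0+\eta$ and $T'$ is arbitrary, the solutions tend to zero in the necks in this case too. Therefore $M(0)/M(-1)\to e^{\beta_0}$, which contradicts the failure of (\ref{band}) at $t=0$.
\end{proof}

We choose the parameters in the following order: an odd $n\ge3$, as large as we wish; then $h\le h_0$ and the function $\ell$ as in Section 3; then $\Lambda$ as in Theorem \ref{ring}, and $\Omega=\Omega_\Lambda$; and finally a small $\eps$. We set
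$$
\gamma'=\frac{\beta_0-\eta}\eps,\qquad\gamma=\frac{\beta_0+\eta}\eps .
$$

\medskip
\noindent{\bf Proof of Theorem B.} Let $S_i=\exp(\eps B_i)$, and let $e^{\beta t}\omega$ be the positive separable solution of (\ref{Ee}) in $\R\times B_i$ with $\beta>0$. As $\eps\to0$, the exponent $\beta$ is bounded above by the Harnack inequality and below by (A4). By (A1), every limit of the normalized functions $\omega$ is a positive profile of $B_i$. So $\beta\to\beta_0$, which gives (i).

Suppose that, for a sequence $\eps\to0$, equation (\ref{Ee}) has sign-changing solutions $e^{\beta t}\omega$ with $0\le\beta\le\beta_0+\eta$ and $\max|\omega|=1$. By (A1) and (A4), a subsequence converges in $C^1(\bar\Omega)$ to a nontrivial profile with exponent in $[c_0,\beta_0+\eta]$. This profile has constant sign by Theorem \ref{ring}, and it is comparable to $\pm\rho$ by (A2). Then $\omega$ has constant sign for small $\eps$, a contradiction. The last assertion of (ii) is the uniqueness of the positive solutions \cite{To}, \cite{PV}. \hfill$\square$

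\medskip
\noindent{\bf Proof of Theorem A.} Let $\CK$ be the set of solutions of (\ref{Ee}) in $\R\times\Omega$ which change sign on every section $\{t\}\times\Omega$ and satisfy
\begin{equation}\label{K}
M(0)=1,\qquad e^{\beta_0-\eta}M(t-1)\le M(t)\le e^{\beta_0+\eta}M(t-1)\quad\forall\,t\in\R .
\end{equation}
For these solutions $M$ is nondecreasing. The set $\CK$ is invariant under the normalized translations $u\mapsto u(\cdot+T,\cdot)/M(T)$. By Theorem B it contains no separable function.

{\it Step 1: $\CK$ is compact and not empty.} By (A1), every sequence in $\CK$ has a subsequence which converges in $C^1_{loc}(\R\times\bar\Omega)$ to a solution satisfying (\ref{K}). Suppose that the limit has constant sign on some section, say that it is nonnegative there. By comparison and (A2), it is comparable to $\rho$ on each lower section. The approximating functions are then positive on such a section, which is false. So $\CK$ is compact.

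For $T>0$, the function $a\mapsto u_a(-2T,c_1)$ is odd and continuous on the unit sphere of $\R^n$. It therefore vanishes at some point $a$. This $u_a$ changes sign on every section $t>-2T$. Indeed, if it did not, comparison and the Harnack inequality would give $M(-2T)=0$, against (\ref{band}). By Proposition \ref{pers}, the functions $u_a(\cdot-T,\cdot)/M(-T)$ converge, along a sequence $T\to\infty$, to a solution satisfying (\ref{K}). By the preceding argument this solution belongs to $\CK$.

We take $u\in\CK$, for each of the two signs in (\ref{Ee}), and return to the variables $(r,\sigma)$. The bounds on $M(r)$ follow from (\ref{K}). The functions $u(r\,\cdot)/M(r)$ and all their limit points belong to $\CK$, so none of them is separable.

{\it Step 2: The angular part has no limit.} If it had a limit $\omega$, then $\CK$ would contain a function $m(t)\omega(X)$ with $m>0$. By (A1) and (\ref{K}), $q=m'/m$ is continuous and bounded. Let
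$$
P(q)=q\int_\Omega(q^2\omega^2+|\nabla\omega|^2)^{\frac p2-1}\omega^2dv_{g_\eps},\qquad
Q(q)=\int_\Omega(q^2\omega^2+|\nabla\omega|^2)^{\frac p2-1}|\nabla\omega|^2dv_{g_\eps} .
$$
Both functions are continuous. The function $P$ is the derivative of a strictly convex function, so it is strictly increasing. Testing (\ref{Ee}) with products of $\omega$ and functions of $t$, we find
$$
\frac d{dt}P(q)=Q(q)-\left((p-1)q\pm(N-p)\eps\right)P(q).
$$
This is an autonomous scalar equation for $P(q)$, so $q$ is monotone and has a limit as $t\to\infty$. The normalized translates of $m\omega$ then converge to a separable element of $\CK$, which is impossible. \hfill$\square$

\appendix
\section{Appendix}

We state here the known results used above, and we prove a positivity lemma. The statements concern solutions in cylinders over domains $\Omega$ of bounded inradius. In (A1)--(A3) the domains are uniformly smooth, and the exponents of profiles stay in a compact subset of $(0,\infty)$. Distances are measured inside $\Omega$. The statements on solutions also hold for (\ref{Ee}), uniformly for small $\eps$, since it is equation (\ref{pL}) in other coordinates. For the linear theory we refer to \cite{GT}.

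\medskip
\noindent(A1) {\it Regularity} (\cite{Li}; see also the Appendix of \cite{PV}). There is $\alpha_0>0$ such that the $C^{1,\alpha_0}$ norm of a solution in a ball, up to the lateral boundary, is bounded by a constant times its supremum in the double ball.

\medskip
\noindent(A2) {\it Positive solutions} (\cite{HKM}, \cite{AKSZ}). Nonnegative solutions satisfy the Harnack inequality, and positive solutions are locally comparable to the distance to the boundary. Precisely, let $R$ be large and $\rho(X_0)\ge c$. If $u>0$ within distance $2R$ of $(t_0,X_0)$, then
$$
C^{-1}\rho\le u/u(t_0,X_0)\le C\rho
$$
within distance $R$. For a positive profile, this and (A1) give $\beta\omega+|\nabla\omega|\ge C^{-1}\omega(X_0)$. The equation is then uniformly elliptic, and the Schauder estimates give $|D^j\omega|\le C_j\omega(X_0)$ up to the boundary, for all $j$.

\medskip
\noindent(A3) {\it Strong comparison} (\cite{To}). Let $u\le U$ be solutions, where $U>0$ and $\nabla U\neq0$ up to the lateral boundary. If the continuous extension of $u/U$ takes the value $1$, then $u=U$. Indeed, near a contact point $U-u$ solves a linear uniformly elliptic equation with smooth coefficients, to which the strong maximum principle and Hopf's lemma apply.

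\medskip
\noindent(A4) {\it Thick complements} (\cite{HKM}, Chapter 6). Assume that the complement of $\Omega$ occupies a fixed proportion of every ball of radius at most $1$ centered on $\partial\Omega$. Then bounded solutions satisfy local H\"older estimates up to the boundary, with constants which do not depend on the smoothness of $\Omega$. This includes a top section carrying Lipschitz data.

Applying the Harnack inequality to $\sup|u|\pm u$, one obtains $\vartheta<1$ and $R$ such that
$$
\sup_\Omega|u(t,\cdot)|\le\vartheta\sup_{(t-R,t+R)\times\Omega}|u| .
$$
Hence bounded solutions in $(-\infty,0)\times\Omega$ decay like $e^{c_0t}$ for some fixed $c_0>0$, and they obey the comparison principle.

\begin{lemma}\label{pos}
In the setting of (A2), for every $R$ there exists $c_R>0$ with the following property. If $\omega$ is a profile with $\omega(X_0)>0$, and $\omega\ge-c_R\,\omega(X_0)$ within distance $8R$ of $X_0$, then $\omega>0$ within distance $R$ of $X_0$.
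\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\omega(X_0)=1$ and $c_R\to0$, and set $u=e^{\beta t}\omega$. In the set of points of $\R\times\Omega$ within distance $8R$ of $(0,X_0)$, let $\tilde u$ be the $p$-harmonic function with boundary values $u^+$. By comparison,
$$
u^+\le\tilde u\le u+o(1).
$$
By (A2), $\tilde u$ is bounded within distance $4R$, and hence so is $u$. By (A1), a subsequence of the profiles converges in $C^1$, up to the boundary and within distance $3R$, to a nonnegative profile which equals $1$ at the limit of the points $X_0$. This profile is comparable to $\rho$ within distance $R$. So the terms of the subsequence are eventually positive there, a contradiction.
\end{proof}

\end{document}
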